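\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\Rep}{{\rm Rep}}
\newcommand{\tr}{{\rm tr}}

\begin{document}

\title{On rational parametrizations of Fuchsian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Haraoka asked whether the residue matrices of a Fuchsian system can always be
written as rational functions of the accessory parameters. We prove this for
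arbitrary conjugacy classes of the residues and determine the smallest degree
of such a parametrization. The parameters can be chosen to be canonical, so
that every Schlesinger equation with irreducible residues becomes a rational
Hamiltonian system.

We also solve the corresponding problem for monodromy representations with
generic semisimple local monodromy, for all multiplicities and in every genus.
\end{abstract}

\section*{Introduction}

Consider the irreducible Fuchsian systems
\[
 Y'=\sum_{i=1}^k\frac{A_i}{t-t_i}\,Y,\qquad A_1+\cdots+A_k=0,
\]
whose residues lie in given conjugacy classes $O_i\subseteq\CC^{n\times n}$.
If there are any, their isomorphism classes form an irreducible variety $\M$
of dimension
\[
 N=\sum_i\dim O_i-2(n^2-1),
\]
see Crawley-Boevey \cite{CB01}, \cite{CB03}. One calls $N$ the number of
accessory parameters. For $N=0$ the system can be written down by means of the
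middle convolution (Katz \cite{Katz}, Dettweiler and Reiter \cite{DR}).

For $N>0$ one would like to have residues $A_i(z)$ whose entries are rational
functions of $z=(z_1,\ldots,z_N)$, such that the induced rational map
$\CC^N\dashrightarrow\M$ is dominant. Following Haraoka \cite{Haraoka}, we
then call $z$ a \emph{regular coordinate}. Its \emph{degree} is the degree of
this map. Haraoka raised the question whether a regular coordinate exists for
every irreducibly realizable spectral type, and he studied how regular
coordinates behave when eigenvalues coalesce. Coordinates have been constructed
for $N=4$ by Sakai \cite{Sakai}, and under multiplicity one assumptions on the
eigenvalues by Dubrovin and Mazzocco \cite{DM} and by Babich \cite{Babich}.

Let $d$ be the greatest common divisor of the numbers of Jordan blocks of
$O_i$ with given size and eigenvalue, taken over all $i$, all sizes and all
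eigenvalues. Our first result needs no assumption on the classes
(see Section~\ref{secadd}):

\medskip
\noindent{\bf Theorem 1:} {\sl Assume that $\M$ is not empty.
\begin{enumerate}
\item There is a regular coordinate $(q_1,\ldots,q_{N/2},p_1,\ldots,p_{N/2})$
of degree $d$ in which the symplectic form of $\M$ is $\sum dp_a\wedge dq_a$.
\item The degree of every regular coordinate is divisible by $d$.
\item The variety $\M$ is birational to
$\CC^{N/2}\times\bigl((\CC^{d\times d})^h/\PGL_d\bigr)$, where
$h=1+(N-2)/2d^2$.
\end{enumerate}}

For the proof we apply reflections, among them the middle convolution, until
the flags defined by the residues are in general position. The remaining
equations are then linear, and the flags are put into normal form by a theorem
of Schofield \cite{Schofield}.

The same question can be asked for the monodromy. Let $C_1,\ldots,C_k$ be
semisimple conjugacy classes of $\GL_n(\CC)$ with eigenvalue multiplicities
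$m_{ij}$, and let $R_\gamma$ be the variety of solutions of
\[
 [a_1,b_1]\cdots[a_\gamma,b_\gamma]\,g_1\cdots g_k=1,\qquad
 a_l,b_l\in\GL_n,\quad g_i\in C_i .
\]
The classes are called \emph{generic} if $\prod_i\det C_i=1$ and if, for
$0<n'<n$, no choice of $n'$ eigenvalues from each class has product $1$. Then
all solutions are irreducible. If $R_\gamma$ is not empty, then the character
variety $R_\gamma/\PGL_n$ is smooth and connected of dimension
\[
 N=(2\gamma+k-2)n^2-\sum_{i,j}m_{ij}^2+2,
\]
by Hausel, Letellier and Rodriguez-Villegas \cite{HLRV}. In
Section~\ref{secmult} we prove:

\medskip
\noindent{\bf Theorem 2:} {\sl Let the classes be generic, let
$K\subseteq\CC$ be a field containing their eigenvalues, and assume that
$R_\gamma$ is not empty. Then there is a solution with entries in
$K(z_1,\ldots,z_N)$ for which the induced rational map to $R_\gamma/\PGL_n$ is
dominant. In particular, the character variety is unirational over $K$, and
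the solutions with entries in $K$ are Zariski dense in $R_\gamma$.}
\medskip

The closest earlier results concern closed surfaces (Rapinchuk,
Benyash-Krivetz and Chernousov \cite{RBC}), local systems with full flags at
the punctures (Fock and Goncharov \cite{FG}), and the case where one class has
$n$ distinct eigenvalues (Mellit \cite{Mellit}). In Theorem~2 the
multiplicities are arbitrary and may have a common factor. Here the equations
do not become linear when the flags are fixed. Instead, we attach a spectral
curve to the monodromy tuple, and we absorb the common factor by an isogeny of
its Jacobian.

The last section contains an example where $\M$ is rational although there is
no regular coordinate of degree one.

\section{Fuchsian systems and reflections}

\subsection{The quiver of a Fuchsian system}

Let $Q$ be a quiver whose underlying graph is a tree, and let
$\alpha=(\alpha_v)$ be a dimension vector. We write $\Rep(\alpha)$ for the
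vector space of representations $x=(x_e)$ of $Q$ on the spaces
$V_v=\CC^{\alpha_v}$, and we set
\[
 G=\prod_v\GL(V_v),\qquad PG=G/\CC^\times,\qquad
 \nu(\alpha)=\dim\Rep(\alpha)-\dim PG .
\]
A point of the cotangent bundle of $\Rep(\alpha)$ is a pair $(x,x^*)$, where
$x_e^*$ goes in the direction opposite to $x_e$. The symplectic form and the
moment map are
\[
 \omega=\sum_e\tr(dx_e^*\wedge dx_e),\qquad
 \mu(x,x^*)_v=\sum_{e\text{ ends at }v}x_ex_e^*
             -\sum_{e\text{ starts at }v}x_e^*x_e .
\]
For a tuple of scalars $\lambda=(\lambda_v)$, the points of
$\mu^{-1}(\lambda)$ are the modules of dimension $\alpha$ over the deformed
preprojective algebra $\Pi^\lambda$. The group $PG$ acts freely on the simple
modules. We denote the quotient by $\M(\lambda,\alpha)$. The form $\omega$
descends to it. We use the following part of \cite{CB01}, Thm.~1.2.

\begin{thm}\label{cb}
Assume that $\M(\lambda,\alpha)$ is not empty. Then $\lambda\cdot\alpha=0$, and
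$\mu^{-1}(\lambda)$ is irreducible of dimension $\dim PG+2\nu(\alpha)$. Moreover,
$\nu(\alpha)>\sum\nu(\beta_i)$ whenever $\alpha$ is a sum of at least two
positive roots $\beta_i$ with $\lambda\cdot\beta_i=0$.
\end{thm}

Let $\prod_{j=1}^{w_i}(T-\xi_{ij})$ be the minimal polynomial of $O_i$. To a
tuple $(A_1,\ldots,A_k)$ of residues one attaches the spaces
\[
 V_0=V_{i0}=\CC^n,\qquad
 V_{ij}={\rm im}\,(A_i-\xi_{i1})\cdots(A_i-\xi_{ij})\quad(0<j<w_i),
\]
the inclusions $x_{ij}:V_{ij}\to V_{i,j-1}$ and the maps
$x_{ij}^*=A_i-\xi_{ij}:V_{i,j-1}\to V_{ij}$. This is a $\Pi^\lambda$-module for
a star-shaped quiver, with $\lambda_0=-\sum_i\xi_{i1}$ and
$\lambda_{ij}=\xi_{ij}-\xi_{i,j+1}$. By \cite{CB03}, the construction identifies
$\M$ with $\M(\lambda,\alpha)$, the inverse being given by
$A_i=\xi_{i1}+x_{i1}x_{i1}^*$. The numbers $\alpha_v$ and the numbers of Jordan
blocks are integral linear combinations of each other. Thus
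\[
 d=\gcd(\alpha_v),\qquad N=2\nu(\alpha).
\]

The symplectic form of $\M$ is induced by the sum of the Kirillov--Kostant
forms of the $O_i$. It agrees with $\omega$ for a suitable choice of the overall
sign. To see this, recall that on an orbit of a Hamiltonian action, the
symplectic form is the pullback of the Kirillov--Kostant form under the moment
map. The data on the $i$-th leg form a single orbit of
$\prod_{j\ge0}\GL(V_{ij})$. Their moment map has the component $A_i-\xi_{i1}$
at the center. Its other components are scalar and do not contribute.

\subsection{Reduction to a Schur root}

We recall the reflections of Crawley-Boevey and Holland \cite{CBH}. Let $v$ be
a vertex and let $W$ be the direct sum of the spaces at its neighbors. Define
$a:V_v\to W$ and $b:W\to V_v$ by the components $(x_e^*,x_e)$ if $e$ ends at
$v$, and $(x_e,-x_e^*)$ if $e$ starts at $v$. Then $ba=\lambda_v$. These arrows
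contribute $\tr(da\wedge db)$ to $\omega$, and they contribute the diagonal
blocks of $-ab$ to the moment map at the neighbors.

If $\lambda_v\ne0$, replace $V_v$ by $\ker b$, the map $a$ by the inclusion
$a'$, and $b$ by $b'=ab-\lambda_v$. This is an equivalence from
$\Pi^\lambda$-modules to $\Pi^{\lambda'}$-modules. Here $\lambda'_v=-\lambda_v$,
and $\lambda_v$ is added at each neighbor. The dimension vector changes only at
$v$, where $\alpha_v'=\dim W-\alpha_v$. At the center of the star, this operation
is the middle convolution of Fuchsian systems, up to scalar shifts of the
residues.

\begin{defn}
A \emph{regular coordinate} for $(\lambda,\alpha)$ is a rational map
$\CC^{2\nu(\alpha)}\dashrightarrow\mu^{-1}(\lambda)$ which induces a dominant
map to $\M(\lambda,\alpha)$.
\end{defn}

For the quiver of a Fuchsian system, this agrees with the notion in the
introduction.

\begin{lem}\label{refl}
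A reflection preserves $\gcd(\alpha_v)$ and $\nu(\alpha)$. It induces a
birational map $\M(\lambda,\alpha)\to\M(\lambda',\alpha')$ which preserves
$\omega$ and carries regular coordinates to regular coordinates of the same
degree.
\end{lem}

\begin{proof}
The map $\alpha\mapsto\alpha'$ is a simple reflection of the root lattice, and
$1-\nu$ is the invariant quadratic form. This gives the first claim. The
construction and its inverse are linear algebra. So they can be carried out
over any function field, and they commute with general specializations.

It remains to compare the forms. The pairs $(a,b)$ with $ba=\lambda_v$ form one
orbit of $\GL(V_v)\times\GL(W)$. Hence $\tr(da\wedge db)$ is the pullback of
the Kirillov--Kostant form on the class of $-ab$. The same holds for $(a',b')$.
Now $a'b'=ab-\lambda_v$, and a scalar shift preserves the Kirillov--Kostant
form.
\end{proof}

Recall that $\alpha$ is a \emph{Schur root} if a general $x\in\Rep(\alpha)$ has
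only scalar endomorphisms. The following reduction is due to Crawley-Boevey
\cite{CB01}. We include the short argument.

\begin{lem}\label{schur}
If $\M(\lambda,\alpha)$ is not empty, then a sequence of reflections carries
$\alpha$ to a Schur root.
\end{lem}

\begin{proof}
Coordinate vectors are Schur roots, so assume that $\alpha$ is not one of them.
Then, in a simple module, the map $a$ is injective and $b$ is surjective at
every vertex. If $2\alpha_v>\dim W$, it follows that $ba\neq0$. So
$\lambda_v\ne0$, and the reflection at $v$ lowers the total dimension.

By induction we may assume that $2\alpha_v\le\dim W$ at all vertices. The
support of $\alpha$ is connected, so $\alpha$ lies in the fundamental region.
By Kac \cite{Kac}, either $\alpha$ is a Schur root or $\alpha=m\delta$, where
$m\ge2$ and $\delta$ is the minimal imaginary root of an extended Dynkin
subquiver. In the second case $\lambda\cdot\delta=0$ and
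$\nu(\alpha)=\nu(\delta)=1$. This contradicts Theorem~\ref{cb}.
\end{proof}

\section{Regular coordinates for Fuchsian systems}\label{secadd}

By Lemmas~\ref{refl} and \ref{schur}, it suffices to prove Theorem~1 for a
nonempty $\M(\lambda,\alpha)$ where $\alpha$ is a Schur root. We assume this
throughout the section, and we put $\nu=\nu(\alpha)=N/2$. Then
$\nu=(h-1)d^2+1$.

\subsection{Construction of the coordinates}

The main result of Schofield \cite{Schofield} states that a Schur root is
reducible to matrix normal form. We use it as follows.

\begin{thm}\label{schofield}
There is a family of representations of $Q$ of dimension $\alpha$ over a dense
open $\PGL_d$-invariant subset of $(\CC^{d\times d})^h$ with the following
properties. A general representation of dimension $\alpha$ is isomorphic to a
member of the family. Two members are isomorphic if and only if the
corresponding tuples are simultaneously conjugate. In particular,
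$\Rep(\alpha)/PG$ is birational to $(\CC^{d\times d})^h/\PGL_d$.
\end{thm}

\begin{lem}\label{slice}
There is a rational map $q\mapsto x(q)$ from $\CC^\nu$ to $\Rep(\alpha)$ such
that a general representation is isomorphic to $x(q)$ for exactly $d$ values
of $q$.
\end{lem}

\begin{proof}
For $d=1$ we have $h=\nu$, and it suffices to trivialize the family on an open
set. Let $d>1$. A proper multiple of a real or isotropic root is not a Schur
root \cite{Kac}, so $h\ge2$. Consider the tuples $(X_1,\ldots,X_h)$ with
\[
 X_1=\begin{pmatrix}*&0\\0&Z\end{pmatrix},\qquad
 X_2=\begin{pmatrix}*&*\\e_1&*\end{pmatrix}.
\]
Here the diagonal blocks have sizes $1$ and $d-1$, the matrix $Z$ is a companion
matrix with $Ze_j=e_{j+1}$ for $j<d-1$, and all other entries of the tuple are
arbitrary. These tuples form an affine space of dimension $(h-1)d^2+1=\nu$.

Take a general tuple and choose one of the $d$ eigenvalues of $X_1$. This
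splits $\CC^d$ into an eigenline and an invariant complement. Let $u$ span the
eigenline, and let $w$ be the component of $X_2u$ in the complement. Then
$u,w,X_1w,\ldots,X_1^{d-2}w$ is a basis. Up to a common scalar, it is the only
basis starting in this eigenline in which the tuple has the displayed shape.
So a general orbit meets our affine space in exactly $d$ points. Now restrict
the family of Theorem~\ref{schofield} to this space and trivialize it on an
open set.
\end{proof}

\begin{prop}\label{bundle}
Over a dense open subset of $\Rep(\alpha)$, the projection
$\mu^{-1}(\lambda)\to\Rep(\alpha)$ is an affine bundle of rank $\nu$. The variety
$\mu^{-1}(\lambda)$ is $G$-equivariantly birational to
$\Rep(\alpha)\times\CC^\nu$, with trivial action on the second factor.
\end{prop}

\begin{proof}
We argue as in \cite{CB01}, Section~3. The linear map $x^*\mapsto\mu(x,x^*)$
is the transpose of the infinitesimal action of $G$ at $x$. If $x$ has only
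scalar endomorphisms, its image therefore consists of all tuples of total trace
zero. It contains $\lambda$ because $\lambda\cdot\alpha=0$. The kernel is the
annihilator of the tangent space of the orbit of $x$, and it has dimension
$\nu$. This proves the first claim.

By Theorem~\ref{cb}, the bundle is dense in $\mu^{-1}(\lambda)$. Shrink its base
to an invariant open set $U$ which is a principal $PG$-bundle over a quotient
$U/PG$. The affine bundle descends to $U/PG$, and it is trivial on a dense open
subset of $U/PG$.
\end{proof}

\begin{proof}[Proof of Theorem 1, parts 1 and 3]
Part 3 follows from Proposition~\ref{bundle} and Theorem~\ref{schofield}.

Let $x(q)$ be as in Lemma~\ref{slice}. The map
$PG\times\CC^\nu\dashrightarrow\Rep(\alpha)$ is dominant and generically finite.
Hence, for general $q$, the vectors $\partial x/\partial q_a$ form a basis of the
normal space to the orbit of $x(q)$. By the preceding proof, the linear equations
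\begin{equation}\label{linear}
 \mu(x(q),x^*)=\lambda,\qquad
 \sum_e\tr\Bigl(x_e^*\,\frac{\partial x_e}{\partial q_a}\Bigr)=p_a
 \quad(a=1,\ldots,\nu)
\end{equation}
have a unique solution $x^*(q,p)$. Its entries are rational functions of $q$
and $p$.

Let $(x,x^*)$ be a general point of $\mu^{-1}(\lambda)$. There are $d$ values
of $q$ with $x(q)\simeq x$. For each of them the isomorphism is unique up to a
scalar, so $x^*$ determines exactly one value of $p$. Thus $(q,p)$ is a regular
coordinate of degree $d$. By \eqref{linear} we have
$\sum_e\tr(x_e^*\,dx_e)=\sum_ap_a\,dq_a$. Differentiation gives
$\omega=\sum_a dp_a\wedge dq_a$.
\end{proof}

\begin{rem}
The coordinates do not depend on the positions $t_i$ of the singular points.
Hence the Schlesinger equations, taken modulo simultaneous conjugation, become
Hamilton's equations in $(q,p)$ for the rational functions
\[
 H_i(q,p,t)=\sum_{j\ne i}\frac{\tr\bigl(A_i(q,p)A_j(q,p)\bigr)}{t_i-t_j},
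\]
up to the overall sign chosen for $\omega$.
\end{rem}

\subsection{The lower bound for the degree}

We adapt the weight argument of Le Bruyn and Schofield \cite{LS}. A
representation of $G$, or an equivariant sheaf on a $PG$-variety, has
\emph{weight one} if every scalar $c\in\CC^\times\subseteq G$ acts on it by
multiplication with $c$.

\begin{lem}\label{weight}
Let $T$ be a linear representation of $PG$. Let $\mathcal E$ be a
$G$-equivariant vector bundle of weight one on a nonempty invariant open subset
of $T$. Then the rank of $\mathcal E$ is divisible by $d$.
\end{lem}

\begin{proof}
First let $V$ be a representation of $G$ of weight one. Embed $\GL_d$ into $G$
by repeating it $\alpha_v/d$ times along the diagonal of each factor. On
$\GL_d$, the character $\det V$ is a power of the determinant. Evaluation on
scalars shows that $d$ divides $\dim V$.

Choose a finite-dimensional $G$-stable space of sections which spans the generic
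fiber of $\mathcal E$. It generates a finitely generated equivariant
$\CC[T]$-module of weight one and of the same rank as $\mathcal E$. Resolve this
module by modules $V_i\otimes\CC[T]$, where the $V_i$ are representations of
weight one. After finitely many steps the kernel is projective. Its rank is the
dimension of its fiber at $0\in T$, which is again a representation of weight
one. So the rank of $\mathcal E$ is an alternating sum of multiples of $d$.
\end{proof}

\begin{proof}[Proof of Theorem 1, part 2]
By Proposition~\ref{bundle}, a regular coordinate of degree $m$ gives a dominant
equivariant morphism
\[
 PG\times Z\longrightarrow T=\Rep(\alpha)\times\CC^\nu
\]
of degree $m$, with $Z$ open in $\CC^N$. It is finite and \'etale over an
invariant dense open subset of $T$. The $\CC^\times$-bundle $G\to PG$ defines a
$G$-equivariant line bundle of weight one on $PG\times Z$. Its direct image on
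this open subset has rank $m$. By Lemma~\ref{weight}, the number $d$ divides $m$.
\end{proof}

\section{Regular coordinates for monodromy tuples}\label{secmult}

We first treat the case $\gamma=0$, over an arbitrary field $K$ of
characteristic zero which contains the eigenvalues. Adding the trivial class
changes nothing, so we may assume that there are $r+1\ge3$ classes. We number
them $C_0,\ldots,C_r$ and write $\xi_{ij}$ for the eigenvalue of $C_i$ of
multiplicity $m_{ij}$. Let $R$ be the variety of solutions of
\[
 g_0g_1\cdots g_r=1,\qquad g_i\in C_i .
\]
We assume that the classes are generic and that $R$ is not empty. Geometric
statements refer to an algebraic closure of $K$.

We use the spectral correspondence of Beauville, Narasimhan and Ramanan
\cite{BNR}, with sheaves lifted to a blowup as in Rains \cite{Rains}. The use of
points on the surface as coordinates is the method of separation of variables,
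see \cite{GNR}.

\subsection{The spectral curve of a tuple}

The $\xi_{ij}$ generate a finitely generated subgroup of $K^\times$. So we can
choose prime numbers $s_1,\ldots,s_r$ which are multiplicatively independent
modulo this subgroup. Put $c=(-1)^rs_1\cdots s_r$ and $c_{ij}=s_i\xi_{ij}$ for
$i\ge1$. The $c_{ij}$ are distinct. To a point of $R$ we attach
\begin{equation}\label{poly}
 P(x)=(x-s_1g_1)\cdots(x-s_rg_r),\qquad f(x,y)=\det(y-P(x)).
\end{equation}
Then $P(0)=c\,g_0^{-1}$ and $\dim\ker P(c_{ij})=m_{ij}$.

\begin{lem}\label{factor}
The polynomial $P$ determines the tuple, and $f$ is irreducible.
\end{lem}

\begin{proof}
The kernel of $P(c_{rj})$ is the $\xi_{rj}$-eigenspace of $g_r$, since the other
factors are invertible at $c_{rj}$. So $P$ determines $g_r$. The first claim
follows by division and induction.

Give $x$ weight $1$ and $y$ weight $r$. The part of highest weight of $f$ is
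$(y-x^r)^n$. Let $f_1$ be a factor of $f$ which is monic in $y$ of degree $n'$,
with $0<n'<n$. Its part of highest weight is $(y-x^r)^{n'}$. Thus $f_1(x,0)$ is
$(-1)^{n'}$ times a product of $rn'$ of the linear factors $x-c_{ij}$ of
$\det P(x)$. Let $k_i$ of them have first index $i$. Similarly, $f_1(0,y)$ is a
product of $n'$ of the linear factors $y-c/\xi_{0j}$ of $f(0,y)$. Computing
$f_1(0,0)$ in both ways gives
\[
 \prod_{i=1}^rs_i^{\,k_i-n'}\cdot\prod\xi_{ij}=1,
\]
where the second product runs over all selected eigenvalues, including those of
$C_0$. By the choice of the $s_i$, all $k_i$ are equal to $n'$. This contradicts
the genericity of the classes.
\end{proof}

Let $S$ be the Hirzebruch surface which compactifies the total space of
$\OO_{\PP^1}(r)$. It has the coordinates $(x,y)$, and the coordinates
$(u,v)=(1/x,y/x^r)$ near the fiber over $\infty$. Let $D$ be the union of the
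fibers over $0$ and $\infty$, the zero section $S_0$ and the section at
infinity. This is an anticanonical divisor. We mark the following points $p$
with multiplicities $m_p$:
\begin{itemize}
\item the points $(x,y)=(0,c/\xi_{0j})$, with multiplicity $m_{0j}$;
\item the points $(x,y)=(c_{ij},0)$ for $i\ge1$, with multiplicity $m_{ij}$;
\item the point $(u,v)=(0,1)$, with multiplicity $n$.
\end{itemize}
They are $K$-rational smooth points of $D$. Let $X$ be the blowup of $S$ in these
points, with exceptional curves $E_p$ and projection $\pi:X\to\PP^1$. The strict
transform $D'$ of $D$ is anticanonical on $X$. Put
\[
 L=nS_0-\sum_pm_pE_p,\qquad g=N/2,
\]
where $S_0$ stands for its pullback. Then
\begin{equation}\label{genus}
 L^2=(r-1)n^2-\sum_{i=0}^r\sum_jm_{ij}^2=2g-2 .
\end{equation}

\begin{prop}\label{spectral}
The strict transform $C$ of the curve $f=0$ is an integral member of $|L|$
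which is disjoint from $D'$. There is a torsion free sheaf $\F$ of rank one on
$C$ with $\pi_*\F=\OO_{\PP^1}^n$, on which $y$ acts by $P$. The pair $(C,\F)$
determines the tuple up to simultaneous conjugation.
\end{prop}

\begin{proof}
Let $\Gamma\subseteq S$ be the curve $f=0$. It lies in $|nS_0|$ and is integral
by Lemma~\ref{factor}. By \eqref{poly}, its intersection with $D$ is
$\sum m_p\,p$. The defining matrix has corank $m_p$ at $p$, so $\Gamma$ has
multiplicity at least $m_p$ there. Hence the multiplicity is equal to $m_p$,
which is the local intersection number with $D$. Therefore $C\in|L|$ and
$C\cap D'=\emptyset$.

The action of $y$ by $P$ makes $\OO_{\PP^1}^n$ a torsion free sheaf of rank one
on $\Gamma$. We show that it is a module over the direct image of $\OO_C$. Let
$\tau,w$ be local coordinates at $p$, where $\tau=0$ is an equation of $D$.
Since $C$ misses $D'$, this direct image is $\OO_\Gamma[w/\tau]$ near $p$. For
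the three kinds of marked points we may take for $w/\tau$
\[
 x^{-1}\prod_j(y-c/\xi_{0j}),\qquad y^{-1}\prod_{i,j}(x-c_{ij}),\qquad
 u^{-1}(v-1).
\]
The first function acts by a polynomial matrix because $P(0)$ is semisimple.
The second one does because each $(x-s_ig_i)^{-1}$ has only simple poles. The
third one acts by a polynomial matrix in $u$ because $P$ is monic. This gives
$\F$. One recovers $P$ up to conjugation from the action of $y$ on $\pi_*\F$, so
the last claim follows from Lemma~\ref{factor}.
\end{proof}

These formulas are regular in the tuple, so the construction works in families.

\subsection{Parametrization by points on the surface}

Let $C$ be an integral member of $|L|$ which is disjoint from $D'$. By adjunction
$\OO_C(C)=\omega_C$, and by \eqref{genus} the arithmetic genus of $C$ is $g$.
Since $H^1(X,\OO_X)=0$, there is an exact sequence
\begin{equation}\label{adj}
 0\to H^0(X,\OO_X)\to H^0(X,\OO_X(C))\to H^0(C,\omega_C)\to0 .
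\end{equation}
Thus $\dim|L|=g$. If $g=0$, then $C$ is smooth. If $g\ge1$, then $\omega_C$ is
globally generated, as on every integral Gorenstein curve of positive genus
\cite{Hartshorne}. So $|L|$ has no base points, and Bertini's theorem applies.

In both cases, the smooth integral members disjoint from $D'$ form a dense open
subset $B\subseteq|L|$. Let $\mathcal C\to B$ be the universal curve, and let
$J\to B$ be its relative Picard scheme in degree $g-1+n$. It is irreducible of
dimension $2g$. As $\chi(\F)=n$, Proposition~\ref{spectral} defines a map to $J$
from the part of $R$ lying over $B$.

\begin{prop}\label{jac}
The variety $R$ is irreducible, and $R\dashrightarrow J$ is a dominant rational
map whose nonempty fibers are the $\PGL_n$-orbits.
\end{prop}

\begin{proof}
The variety $R$ is a fiber of the product map $\prod C_i\to\SL_n$. So each of its
components has dimension at least $2g+n^2-1$. The torsion free sheaves of rank
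one and given degree on an integral curve of arithmetic genus $g$ on a smooth
surface form a variety of dimension $g$ (Altman, Iarrobino and Kleiman
\cite{AIK}). By Proposition~\ref{spectral}, the fibers of $R\to|L|$ therefore
have dimension at most $g+n^2-1$. Hence every component of $R$ dominates $|L|$.

The fibers of the map to $J$ are orbits, of dimension $n^2-1$. So every
component dominates $J$. The components are $\PGL_n$-invariant, so each of them
contains the orbit over a general point of $J$. Thus there is only one.
\end{proof}

\begin{proof}[Proof of Theorem 2 for $\gamma=0$]
Let $Z$ be the $g$-fold fiber product of $\mathcal C$ over $B$. It is irreducible
of dimension $2g$. On a smooth curve of genus $g$, no nonzero regular
differential vanishes at $g$ general points. By \eqref{adj}, a curve $C\in B$ is
therefore the only member of $|L|$ through $g$ general points of $C$. So
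$Z\to X^g$ is generically injective, and hence birational. The function field of
$Z$ is thus the purely transcendental extension
\[
 F=K(x_1,y_1,\ldots,x_g,y_g).
\]
Over $F$ we have a curve $C_F\in B(F)$ together with a divisor $\Delta$ of degree
$g$, the sum of the points $(x_a,y_a)$.

Let $d$ now denote the greatest common divisor of the $m_{ij}$. By \eqref{genus},
\[
 2g-2=d^2\Bigl((r-1)(n/d)^2-\sum_{i,j}(m_{ij}/d)^2\Bigr).
\]
The bracket is congruent to $(r-1)n/d-(r+1)n/d$ modulo $2$, so it is even.
Hence $d$ divides $g-1$. Since $E_p\cdot L=m_p$, there is an integral linear
combination $\Lambda$ of the $E_p$ with
\[
 \Lambda\cdot L=g-1+n-dg .
\]
Then $\F=\OO_{C_F}(d\Delta+\Lambda)$ is a line bundle of degree $g-1+n$ which is
defined over $F$. The resulting map $Z\to J$ is dominant. Indeed, on each fiber
over $B$ it is composed of the Abel--Jacobi map in degree $g$, the multiplication
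by $d$, and a translation, and all three are surjective.

By Proposition~\ref{jac}, the pair $(C_F,\F)$ comes from a tuple over the
algebraic closure $\bar F$. Thus $\pi_*\F$ is trivial over $\bar F$, and hence
over $F$. In a basis defined over $F$, the function $y$ acts by a matrix
polynomial $P$ with coefficients in $F$. It is the polynomial \eqref{poly} of a
conjugate tuple in $R(\bar F)$. By Lemma~\ref{factor}, this tuple is invariant
under ${\rm Gal}(\bar F/F)$, so it lies in $R(F)$. Its image is dense in $J$,
and hence in $R/\PGL_n$.
\end{proof}

\subsection{Surfaces of higher genus}

\begin{proof}[Proof of Theorem 2 for $\gamma\ge1$]
The case $n=1$ is clear, so let $n\ge2$. If $\gamma=1$ and all classes are scalar,
the equation reads $[a,b]=\zeta$ for a primitive $n$-th root of unity
$\zeta\in K$. Up to conjugation, its solutions are the pairs $(z_1a_0,z_2b_0)$,
where $a_0$ is diagonal with the powers of $\zeta$ as entries and $b_0$ is a
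cyclic permutation matrix. We exclude this case from now on.

Let $\theta_{lj}$, for $1\le l\le\gamma$ and $1\le j\le n$, be indeterminates, and
put $K'=K(\theta_{lj})$. Let $D_l$ be the class with eigenvalues
$\theta_{l1},\ldots,\theta_{ln}$. The classes
\[
 D_1,D_1^{-1},\ldots,D_\gamma,D_\gamma^{-1},C_1,\ldots,C_k
\]
are generic: in a relation between their eigenvalues the indeterminates must
cancel, and this leaves a relation for the $C_i$. Let $R'$ be the variety over
$K'$ of tuples $(a_1,a_1',\ldots,a_\gamma,a_\gamma',g_1,\ldots,g_k)$ in these
classes with product $1$. The dimension of $R'/\PGL_n$ is $N'=N-2\gamma n$.

The variety $R'$ is not empty. Indeed, one of the classes after the first two is
not scalar, so the matrices after the first two can be chosen with a nonscalar
product. By Sourour \cite{Sourour}, a nonscalar invertible matrix is a product of
two matrices with arbitrarily prescribed eigenvalues, subject only to the
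condition on the determinant.

The assignment $a_l'=b_la_l^{-1}b_l^{-1}$ maps the variety
$R''=\{a_l\in D_l\text{ for all }l\}\subseteq R_\gamma\otimes K'$ onto $R'$. For
given $a_l$ and $a_l'$, the solutions of $b_la_l^{-1}=a_l'b_l$ form a vector
space of dimension $n$ whose general element is invertible. So $R''$ is a dense
open subset of a vector bundle of rank $\gamma n$ over $R'$.

The case of genus zero gives a point of $R'$ over $K'(z_1,\ldots,z_{N'})$ whose
conjugates are dense in $R'$. Adjoin $\gamma n$ linear coordinates for the
$b_l$. We obtain a point of $R_\gamma$ over a purely transcendental extension
of $K$ of transcendence degree $\gamma n+N'+\gamma n=N$, and its conjugates are
dense in $R''$. Up to the finite extension which orders the eigenvalues, $R''$
is the generic fiber of the map which sends a point of $R_\gamma$ to the
characteristic polynomials of the $a_l$. It is nonempty, and $R_\gamma$ is
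irreducible by \cite{HLRV}. So $R''$ has dense image in $R_\gamma$, and the claim
follows.
\end{proof}

\begin{rem}
Theorem~2 is less complete than Theorem~1. It does not cover classes which are
not generic or not semisimple, and we do not determine the smallest degree of a
parametrization.
\end{rem}

\section{An example of rank four}

\subsection{Five singular points with multiplicities $(2,2)$}

Let $n=4$ and $k=5$. Let each $O_i$ be semisimple with two eigenvalues
$\xi_{i1},\xi_{i2}$ of multiplicity two, and let these be general subject to
$\sum\xi_{ij}=0$. Then $d=2$, $N=10$ and $h=2$. The only decomposition of
$\alpha$ into positive roots orthogonal to $\lambda$ is $\alpha/2+\alpha/2$, and
$\nu(\alpha)=5>4=2\nu(\alpha/2)$. So irreducible systems exist, by the criterion
of \cite{CB03}.

A general representation of the quiver is a configuration of five planes in
$\CC^4$. It has only scalar endomorphisms, so no reflection is needed. In terms
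of $2\times2$ blocks, the map of Lemma~\ref{slice} can be taken to be
\[
 x_1=\binom{1}{0},\quad x_2=\binom{0}{1},\quad x_3=\binom{1}{1},\quad
 x_4=\binom{1}{X_1},\quad x_5=\binom{1}{X_2},
\]
where
\[
 X_1=\begin{pmatrix}q_1&0\\0&q_2\end{pmatrix},\qquad
 X_2=\begin{pmatrix}q_3&q_4\\1&q_5\end{pmatrix}.
\]
The residues are $A_i=\xi_{i1}+x_ix_i^*$, where the $x_i^*$ solve the linear
equations \eqref{linear}. This is a canonical regular coordinate of degree two.

The quotient $(\CC^{2\times2})^2/\PGL_2$ is rational, with the coordinates
$\tr X_1$, $\tr X_2$, $\det X_1$, $\det X_2$ and $\tr X_1X_2$. By part~3 of
Theorem~1, the moduli space $\M$ is rational. By part~2, there is nevertheless
no regular coordinate of odd degree. In particular, the residues cannot be
written as rational functions on $\M$ itself.

\end{document}
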